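\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\P{I\!\!P}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Lx{L_{\rm CEP}}
\def\bT{\mathbf{T}}

\begin{document}
\begin{center}
{\Large\bf The fusion of hard and soft Pomerons:}\\
\vspace{.4cm}
{\Large\bf a square-root law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the semi-exclusive process $pp\to p+(X+{\rm dijet})+p$, in which a parton from a soft Pomeron fuses with a hard Pomeron. A numerical study at one kinematic point had indicated that it may be neglected next to exclusive dijet production. Working at the same order, we evaluate the gluon loop analytically and obtain an exact relation between the semi-exclusive luminosity and the {\it square root} of the exclusive one. It gives a bound, with optimal constant, for any gluon distribution and any Sudakov factor. We then show that the process is not negligible in general: at fixed momentum fractions its ratio to the exclusive signal grows as a power of the dijet mass, $M^{1.03}$ for gluon fusion. We also include the colour and spin of the parton which emits the third jet. This removes the zero found earlier at $90^\circ$. The $b\bar b$ yield is not suppressed by the $J_z=0$ selection rule.
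\end{abstract}

\section{Introduction}

In Central Exclusive Production (CEP) a heavy system is made by two hard Pomerons, and nothing else is emitted between the outgoing protons. The cross section is the product of a perturbative luminosity and a colour-singlet, $J_z=0$ subprocess cross section~\cite{Pros,J0}. High $E_T$ dijets provide the main test of this description~\cite{CDF}. To interpret such data we need to control the processes which give two jets, two protons and a little extra activity.

One of these was identified by Khoze, Martin, Ryskin, Shuvaev and Surnin~\cite{KMRSS}. A parton from a soft Pomeron collides with a hard Pomeron, and the spectator appears as a third, softer jet. They factorized the cross section into a luminosity and a $2\to2$ subprocess, and integrated the luminosity numerically for $p_T=30$~GeV at $\sqrt s=13$~TeV. The result was about $10^{-3}$ of CEP, and they concluded that this hard-soft fusion can be ignored. We know of no later calculation of the process.

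The underlying mechanism is the `coherent Pomeron' of Collins, Frankfurt and Strikman~\cite{CFS}. Kopeliovich et al.~\cite{KPST} showed that the excitation of a single coloured parton, $q\to qQ\bar Q$ or $g\to gQ\bar Q$, is of leading twist. Colour-singlet production with a recoiling parton was treated in~\cite{Pros} for dissociating protons. Diffractive (2+1)-jet production by photons has been factorized in~\cite{IMT}. These papers do not relate the hard-soft rate to the exclusive one.

Here we derive such a relation, eq.~(\ref{law}). It replaces the single numerical comparison by a statement which holds for every mass and every gluon distribution. Since a small number falls faster than its square root, it also suggests that hard-soft fusion overtakes CEP when the Sudakov suppression is strong. We show that it does, and find the power, eq.~(\ref{power}).

In section 2 we set up the amplitude for an arbitrary Pomeron remnant. In section 3 we evaluate the loop and derive the square-root law. Section 4 contains the colour and helicity structure and the hard cross sections. The comparison with CEP is made in section 5, and section 6 gives our conclusions.

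\section{Soft-hard factorization}

Let the dijet have mass $M$, rapidity $Y$ and scattering angle $\theta$. The hard Pomeron takes a fraction $x_1$ of the momentum of the lower proton. The soft Pomeron takes a fraction $x_{\P}$ from the upper proton and passes a fraction $\beta$ of this to the active parton $a$. We define the luminosity $L$ by
\be
\frac{M^2d\sigma}{dY\,dM^2\,d\ln\beta\,d\hat t}=S^2\sum L\,\hat\sigma ,\qquad \hat\sigma\equiv\frac{d\hat\sigma}{d\hat t}.
\ee
Here $S^2$ is the gap survival factor, and the sum runs over normalized colour and helicity states of the fusing partons.

We use the approximations of~\cite{KMRSS}. The loop momentum $q$ and the third jet momentum $k$ are small compared with $p_T$. The hard Pomeron is a two-gluon exchange, and we keep its imaginary part. The momentum transferred to the lower proton is neglected in the loop and enters only through a factor $e^{Bt}$. Sudakov factors $T_a$, with upper scale $M$~\cite{CF}, are included in the unintegrated distributions. For the hard Pomeron this means~\cite{Pros}
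\be\label{F}
F(q^2)=\frac{\partial G}{\partial\ln q^2},\qquad G(q^2)=R_g\sqrt{T_g(q,M)}\;x_1g(x_1,q^2),
\ee
with $R_g$ the skewing factor. All the results below refer to this framework.

A fast parton at transverse position $\vec x$ acquires the phase $\exp(i\alpha^d(\vec x)\bT^d)$ in the field of the lower proton. At impact parameter $\vec b$, two-gluon exchange gives
\be\label{corr}
\langle\partial_\mu\alpha^d(\vec x)\,\alpha^e(\vec y)\rangle=\delta^{de}\rho(b)\frac{4\pi\alpha_s}{N_c^2-1}\,\phi_\mu(\vec x-\vec y),\qquad
\phi_\mu(\vec r)=i\int d^2q\,\frac{q_\mu F}{q^4}\,e^{i\vec q\cdot\vec r},
\ee
where $\rho=e^{-b^2/2B}/2\pi B$, so that $\int d^2b\,\rho^2=1/4\pi B$. At leading power the hard subprocess sees an on-shell gluon with potential ${\cal A}^d_\mu=\partial_\mu\alpha^d/g$~\cite{DMXY}. The corresponding flux is $\pi^{-1}\int d^2b\,|{\cal A}|^2$. Indeed, with (\ref{corr}) this gives the usual gluon density $\int dq^2F/q^2$ for inclusive production.

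In our case the second, screening, gluon supplies a factor $i\alpha^e\bT^e$ on one of the partons. The active parton and the two hard jets are at the same transverse point, so their contribution is proportional to $\phi_\mu(0)=0$. There remain the spectators $j$, at distances $\vec r_j$ from the active parton:
\be
{\cal A}^d_\mu\;\to\;\frac ig\,\rho(b)\,\frac{4\pi\alpha_s}{N_c^2-1}\sum_j\bT^d_j\,\phi_\mu(\vec r_j).
\ee
Summed over colours and helicities, the luminosity is therefore
\be\label{Lgen}
L=\frac{\alpha_s}{\pi B(N_c^2-1)^2}\Big\langle\sum_{d,\mu}\Big|\sum_j\bT^d_j\,\phi_\mu(\vec r_j)\Big|^2\Big\rangle .
\ee
The average is taken in the soft Pomeron state. It is normalized so that $\langle1\rangle=D_a$, the number of active partons per unit $\ln\beta$ and $\ln x_{\P}$.

Now consider one spectator $s$, with colour Casimir $C_s$. Its emission vertex is $\sqrt{f_a/\pi}\,k_\nu/k^2$, normalized so that the number of partons is $f_a\,dk^2/k^2$.\footnote{Eq.~(14) of~\cite{KMRSS} has an extra factor $1-\beta$ in the vertex. We do not include it, since the normalization is already fixed by $f_a$.} As in~\cite{KMRSS}, the unintegrated distribution $f_a$ and the coupling are evaluated at the final momentum $k$. In momentum space (\ref{Lgen}) becomes
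\be\label{LI}
\frac{dL}{dk^2}=\frac{\omega(k^2)\,I_{\mu\nu}I_{\mu\nu}}{\pi B(N_c^2-1)^2},\qquad
I_{\mu\nu}=\int d^2q\,\frac{q_\mu F}{q^4}\,\frac{(q-k)_\nu}{(q-k)^2},
\ee
where
\be
\omega(k^2)=\alpha_s(k^2)\,C_s\,f_a(k^2)\,\Theta(k_0-k)
\ee
and $k_0$ is the largest momentum allowed for the third jet. The tensor $I_{\mu\nu}$ is that of eq.~(12) of~\cite{KMRSS} with massless gluons. The other term of that equation vanishes after the azimuthal integration.

For comparison, the exclusive luminosity with both momentum fractions equal to $x_1$ is~\cite{Pros}
\be\label{CEP}
\Lx=\left(\frac{\pi A}{(N_c^2-1)B}\right)^2,\qquad A=\int_0^\infty\frac{dq^2}{q^4}F^2(q^2).
\ee
In the convention of~\cite{Pros} the hard {\it amplitude} is averaged over colours and polarizations. Thus $\Lx$ multiplies $\hat\sigma_1/2(N_c^2-1)=\hat\sigma_1/16$, where $\hat\sigma_1$ is the cross section of the normalized singlet $J_z=0$ state.

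\section{Soft components of the cross section}

In this section $F$ is any real, bounded function which is $O(q^2)$ at small $q$. It need not be positive.

\subsection{The gluon loop}

Write $\hat q=q_x+iq_y$, and similarly $\hat k$. The vector $(q-k)_\nu/(q-k)^2$ corresponds to the complex number $1/(\hat q^*-\hat k^*)$. Expanding it in a geometric series, separately for $q>k$ and $q<k$, we obtain the azimuthal averages
\be
\Big\langle\frac{\hat q^*}{\hat q^*-\hat k^*}\Big\rangle=\Theta(q-k),\qquad
\Big\langle\frac{\hat q}{\hat q^*-\hat k^*}\Big\rangle=-\frac{q^2}{\hat k^{*2}}\,\Theta(k-q).
\ee
The first determines $I_{xx}+I_{yy}+i(I_{xy}-I_{yx})$ and the second determines $I_{xx}-I_{yy}+i(I_{xy}+I_{yx})$. Hence
\be\label{I}
I_{\mu\nu}=\frac\pi2\left[J(k^2)\,\delta_{\mu\nu}+\frac{G(k^2)}{k^2}\Big(\delta_{\mu\nu}-\frac{2k_\mu k_\nu}{k^2}\Big)\right],
\ee
\be
J(k^2)=\int_{k^2}^\infty\frac{dq^2}{q^4}F,\qquad G(k^2)=\int_0^{k^2}\frac{dq^2}{q^2}F .
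\ee
The function $G$ is just the integrated distribution of (\ref{F}). It was argued in~\cite{KMRSS} that the loop contains no logarithm $dq^2/q^2$. We see that this is true of the trace only. Substituting in (\ref{LI}), we find
\be\label{dL}
\frac{dL}{dk^2}=\frac{\pi\,\omega(k^2)}{2B(N_c^2-1)^2}\left[J^2+\frac{G^2}{k^4}\right].
\ee

\subsection{The square-root law}

Put $u=k^2$, so that $G'=F/u$ and $J'=-F/u^2$. Then $(G+uJ)'=J$, and
\be
\frac d{du}\frac{(G+uJ)^2}{u}=J^2-\frac{G^2}{u^2}.
\ee
At small $u$ we have $G=O(u)$ and $J=O(\ln u)$, while at large $u$ we have $G=O(\ln u)$ and $J=O(1/u)$. The boundary terms vanish, so the two terms in (\ref{dL}) have the same integral,
\be\label{K}
\int_0^\infty du\,J^2=\int_0^\infty du\,\frac{G^2}{u^2}\equiv K .
\ee
Next, integration by parts gives $\int du\,FG/u^2=\int du\,(G^2)'/2u=K/2$. Expanding the square below, we therefore obtain
\be\label{Hardy}
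A=\frac K4\,(1+4v),\qquad v=\frac1K\int_0^\infty\frac{du}{u^2}\Big(F-\frac G2\Big)^2\ge0 .
\ee
The number $v$ is the variance of the effective anomalous dimension $\gamma=F/G$ with respect to the measure $G^2du/Ku^2$. The mean of $\gamma$ is always $1/2$. Relations (\ref{K}) and $K\le4A$ are classical properties of Hardy's averaging operator~\cite{HLP}. The point here is that the hard-soft loop is this operator and its adjoint acting on $F/q^2$, while the exclusive amplitude $A$ is the squared norm of the same function.

Finally we define the averages
\be
\bar\omega_J=\frac1K\int du\,\omega J^2,\qquad
\bar\omega_G=\frac1K\int du\,\omega\,\frac{G^2}{u^2},\qquad
\bar\omega=\frac{\bar\omega_J+\bar\omega_G}2 .
\ee
By (\ref{K}) none of them exceeds the supremum $\omega_{\max}$. Integrating (\ref{dL}) and using (\ref{Hardy}) and (\ref{CEP}), we arrive at
\be\label{law}
\boxed{\;L=\frac4{N_c^2-1}\,\frac{\bar\omega}{1+4v}\,\sqrt{\Lx}\;\le\;\frac{\omega_{\max}}2\sqrt{\Lx}\;}
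\ee
with $N_c=3$ in the last step. The slope $B$ and the size of the gluon density have been absorbed into $\Lx$. The bound does not depend on the shape of $F$ at all.

The constant cannot be lowered. To see this, take $\omega$ constant and
\be\label{Gauss}
G\propto\exp\left(-\epsilon\zeta^2/2-\gamma_0\zeta\right),\qquad\zeta=\ln(M^2/q^2).
\ee
Then $\gamma=\epsilon\zeta+\gamma_0$, and the measure is a Gaussian in $\zeta$ of variance $1/2\epsilon$. Thus $1+4v=1+2\epsilon$, which tends to 1 as $\epsilon\to0$. Note that (\ref{Gauss}) is the physical form for a fixed-coupling Sudakov factor, with $\epsilon=N_c\alpha_s/4\pi\simeq0.06$.

\subsection{Many spectators and infrared cutoffs}

The bound extends to an arbitrary remnant. Take $\alpha_s$ fixed. The Fourier transform of $k_\nu/k^2$ is $ir_\nu/r^2$, so Parseval's relation with (\ref{I}), (\ref{K}) and (\ref{Hardy}) gives
\be
\int\frac{d^2r}{\pi r^2}\,|\phi|^2=\int dk^2\,I_{\mu\nu}I_{\mu\nu}=\pi^2K\le4\pi^2A .
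\ee
For a state with $n$ spectators the Cauchy--Schwarz inequality bounds the square in (\ref{Lgen}) by $n\sum_jC_j|\phi(\vec r_j)|^2$. Let us define
\be
\frac{\Omega(\vec r)}{\pi r^2}=\alpha_s\Big\langle n\sum_jC_j\,\delta^2(\vec r-\vec r_j)\Big\rangle .
\ee
Then $L\le\frac12\Omega_{\max}\sqrt{\Lx}$, whatever the spins and the colour correlations of the spectators. A cut on their final momenta is a projection, and can only reduce $L$.

The cutoffs used in~\cite{KMRSS} are covered too. A mass $m$ in the vertex replaces $1/r$ by $mK_1(mr)\le1/r$. A gluon mass in the hard Pomeron multiplies $F$ by $q^4/(q^2+m_g^2)^2$, which reduces $A$.

\section{Hard dijet cross sections}

\subsection{Colour and helicity of the fusing partons}

In~\cite{KMRSS} the three jets form a colour singlet, so that a $gg$ pair fuses only in the antisymmetric octet $8_A$. However, the distribution $f_a$ is generated by the splitting $p\to a+s$ of a {\it coloured} parent~\cite{KMR}:
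\be\label{f}
f_a=T_a(k,M)\,\frac{\alpha_s}{2\pi}\sum_p\int_\beta dz\,P_{ap}(z)\,D_p(\beta/z,k^2),
\ee
with $z<M/(M+k)$ when $s$ is a gluon, and $z<1$ otherwise. We now take this into account. In $\omega$, each splitting is then weighted with its own $C_s$.

We keep the term of (\ref{Lgen}) in which the screening gluon couples to $s$. In the strongly ordered limit on which (\ref{f}) rests, the terms with earlier spectators do not depend on $\vec r_s$. Since $\phi(\vec r_s)$ is odd, their interference with our term vanishes after the azimuthal integration. In this limit they can only add to the cross section.

Let $V$ be the colour vertex of the splitting. The colour state of the active parton and the hard gluon is $X=\bT^d_sV$. We need the probability $w_R$ of each representation $R$ in the density matrix $XX^\dagger$. There are three cases.

(i) If $s$ is a gluon, $X$ is the one-gluon-exchange matrix $\bT_a\cdot\bT_g$. Its eigenvalues are $-\chi_R$, with $\chi_R=(C_a+C_A-C_R)/2$, so $w_R\propto\chi_R^2\dim R$. For $R=1,8_S,8_A,10,27$ we have $\chi_R=3,\frac32,\frac32,0,-1$. For $R=3,\bar6,15$ we have $\chi_R=\frac32,\frac12,-\frac12$.

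(ii) For $q\to g+q$ we have $X=t^dt^e=\frac16\delta^{de}+\frac12(d^{def}+if^{def})t^f$. The three terms have squared norms $\frac23$, $\frac53$ and $3$.

(iii) For $g\to q+\bar q$ the Fierz identity gives $XX^\dagger=t^pt^dt^{d'}t^p=\frac14\delta^{dd'}-\frac16t^dt^{d'}=\frac14-\frac29\Pi_3$, where $\Pi_3$ projects on the triplet.

Each helicity amplitude of the splitting is proportional to $(k_x+imk_y)/k^2$. Here $m=\lambda_p-\lambda_a-\lambda_s=\pm1$ is the orbital angular momentum. We divide the helicity splitting functions~\cite{AP} into $P^-$ and $P^+$, according to whether $m$ is antiparallel or parallel to the spin of $a$. The results are collected in Table 1.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}\hline
$p\to a+s$&$C_s$&$P^-$&$P^+$&$w_R$\\\hline
$g\to g+g$&$C_A$&$C_A\frac{1+(1-z)^4}{z(1-z)}$&$C_A\frac{z^3}{1-z}$&$\frac18,\ \frac14,\ \frac14,\ \frac38$\\
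$q\to g+q$&$C_F$&$C_F\frac{1+(1-z)^2}z$&$0$&$\frac18,\ \frac5{16},\ \frac9{16},\ 0$\\\hline
$q\to q+g$&$C_A$&$C_F\frac1{1-z}$&$C_F\frac{z^2}{1-z}$&$\frac9{16},\ \frac18,\ \frac5{16}$\\
$g\to q+\bar q$&$C_F$&$\frac12(1-z)^2$&$\frac12z^2$&$\frac1{64},\ \frac9{32},\ \frac{45}{64}$\\\hline
\end{tabular}
\caption{\sf The four splittings. The weights refer to $R=1,8_S,8_A,27$ in the first two rows and to $R=3,\bar6,15$ in the last two.}
\end{table}

From (\ref{I}), with $\varphi$ the azimuth of $\vec k$,
\be
I_{\mu\nu}(1,im)_\nu=\frac\pi2\Big[J\,(1,im)_\mu-\frac G{k^2}\,e^{2im\varphi}(1,-im)_\mu\Big].
\ee
So the hard gluon has spin projection $m$ in the $J$ term and $-m$ in the $G$ term. States of different total $J_z$ do not interfere after integration over $\varphi$. The two $J_z=0$ states of $gg$ do not interfere either, since at tree level they lead to different final helicities.

Let $f^\pm$ be the term of (\ref{f}) for a given splitting, with $P\to P^\pm$. The complete cross section is
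\begin{align}\label{full}
\frac{M^2d\sigma}{dY\,dM^2\,d\ln\beta\,dk^2\,d\hat t}=\frac{S^2\pi\alpha_s}{2B(N_c^2-1)^2}\sum_{p,a}C_s\Big[&\Big(f^-J^2+f^+\frac{G^2}{k^4}\Big)\hat\sigma^-\nonumber\\
+&\Big(f^+J^2+f^-\frac{G^2}{k^4}\Big)\hat\sigma^+\Big].
\end{align}
Here $\hat\sigma^-$ is the cross section for $J_z=0$ (or $|J_z|=\frac12$), and $\hat\sigma^+$ that for $|J_z|=2$ (or $\frac32$). Both are averaged with the weights $w_R$.

We can check the normalization against (\ref{CEP}). Take $q\to g+q$ at small $z$, for which $f$ is the gluon distribution of a quark, $F_q=\alpha_sC_F/\pi$. The singlet has weight $1/(N_c^2-1)$. Its $J$ term in (\ref{dL}) is then $\pi^2(F_qJ)^2/2B(N_c^2-1)^3$. At $k\to0$ this is just $\Lx/2(N_c^2-1)$ with the upper proton replaced by a quark, that is with one factor $F\to F_q$ and one factor $1/B\to dk^2$.

\subsection{The subprocesses}

Each massless $2\to2$ tree amplitude is the product of a kinematic factor and one colour-dependent factor~\cite{GHL}. We put $\tau=p_T^2/\hat s=\frac14\sin^2\theta$.

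For $gg\to gg$ in the representation $R$, the amplitudes are $2g^2\chi_R(1/\hat t\pm1/\hat u)$ multiplied by $\hat s$ for $J_z=0$, and by $\hat t^2/\hat s$ or $\hat u^2/\hat s$ for $|J_z|=2$. The minus sign applies to antisymmetric $R$ and gives a relative factor $\cos\theta$. Hence
\be
\hat\sigma^-=H\hat\sigma_1,\qquad\hat\sigma^+=(1-4\tau+2\tau^2)H\hat\sigma_1,\qquad\hat\sigma_1=\frac{36\pi\alpha_s^2}{p_T^4},
\ee
where $H$ is the average of $(\chi_R/3)^2$, with an extra $\cos^2\theta$ for $8_A$. For a gluon or a quark parent,
\be\label{H}
H_g=\frac{11+3\cos^2\theta}{48},\qquad H_q=\frac{13+9\cos^2\theta}{64}.
\ee
The pure octet state of~\cite{KMRSS} gives $H=\frac14\cos^2\theta$ instead. Thus the zero at $90^\circ$ disappears once the parent carries colour.

For $gg\to q\bar q$ the abelian amplitude is multiplied by $\frac12\{t^d,t^e\}+\frac12\cos\theta\,[t^d,t^e]$. Its square is $\frac23$, $\frac5{24}$ and $\frac38\cos^2\theta$ in the states $1$, $8_S$ and $8_A$, and zero otherwise. The interference of the two octets is odd in $\cos\theta$ and cancels when quark and antiquark jets are not distinguished. So $\hat\sigma^-=0$ and, for each flavour,
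\be\label{qq}
\hat\sigma^+=\frac{4\pi\alpha_s^2}{\hat s\,p_T^2}(1-2\tau)\,h,\qquad
h_g=\frac{13+9\cos^2\theta}{96},\qquad h_q=\frac{19+27\cos^2\theta}{128}.
\ee

For $qg\to qg$ the abelian amplitude is multiplied by $(\hat uc_s+\hat sc_u)/(\hat s+\hat u)$. The colour eigenvalues $(c_s,c_u)$ are $(\frac43,-\frac16)$, $(0,-\frac12)$ and $(0,\frac12)$ for $R=3,\bar6,15$. Therefore
\be
\hat\sigma^\mp=\frac{4\pi\alpha_s^2}{\hat s^2}\Big(-\frac{\hat s}{\hat u}\Big)^{\pm1}\left[w_3\frac{(9\hat u+\hat t)^2}{36\,\hat t^2}+(1-w_3)\frac{\hat s^2}{4\hat t^2}\right].
\ee
If we take $w_R\propto\dim R$ and average over helicities, all three results reduce to the standard inclusive cross sections.\footnote{Two angular factors differ from eqs.~(23) and (25) of~\cite{KMRSS}. We find $2\tau^2$ in place of $4\tau^2$, and $N_c^2\hat u+\hat t$ in place of $2N_c^2\hat u+\hat t$.}

\section{Comparison with exclusive production}

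Let ${\cal R}_a$ be the hard-soft cross section per unit $\ln\beta$ for an active parton $a$, divided by the exclusive $gg$ dijet cross section. We take $Y=0$ and equal survival factors. Since $\hat\sigma^\pm\le H\hat\sigma_1$ for $gg\to gg$, eq.~(\ref{law}) gives, for this subprocess,
\be
{\cal R}_g\le\frac{8H_{\max}\,\omega_{\max}}{\sqrt{\Lx}},
\ee
with $H_{\max}$ the larger of the two values in (\ref{H}). This is a sufficient condition for neglecting hard-soft fusion, and it needs no loop integration. It becomes weaker as $\Lx$ falls.

\subsection{Large dijet masses}

We now show that the ratio itself grows. We let $M\to\infty$ at fixed $x_1$, $x_{\P}$, $\beta$ and $\theta$, and use the saddle point method of Parisi and Petronzio~\cite{PP}. Put
\be
l=\ln\frac{q^2}{\Lambda^2},\qquad l_M=\ln\frac{M^2}{\Lambda^2},\qquad\kappa=\frac l{l_M},\qquad c_a=\frac{2C_a}{b_0},
\ee
with $\alpha_s=4\pi/b_0l$. The double logarithmic part of the Sudakov factor is
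\be
\ln T_a=-c_a\int_l^{l_M}dl'\,\frac{l_M-l'}{l'}=-c_a\,l_M(\kappa-1-\ln\kappa).
\ee
We assume that the parton densities are positive above some fixed $l_0$, with bounded anomalous dimensions which vanish as $l\to\infty$. This is the behaviour given by DGLAP evolution at fixed $x$. The densities, the coupling and the single logarithms then supply only factors $e^{o(l_M)}$. The region $l<l_0$ is suppressed faster than any power of $M$. The region $q>M$ contributes $e^{-l_M+o(l_M)}$ and is also negligible.

The remaining integrals have the form $\int dl\,\exp[-l_M\Phi_c(\kappa)]$, where
\be
\Phi_c(\kappa)=\kappa+c\,(\kappa-1-\ln\kappa).
\ee
This convex function has its minimum at $\kappa=c/(1+c)$, with the value
\be
\eta(c)=c\ln(1+1/c)<1 .
\ee

For $K$ we have $c=c_g$, so $K=e^{-\eta(c_g)l_M+o(l_M)}$. The measure is concentrated at $\kappa_*=c_g/(1+c_g)$, where $\gamma\to\frac12c_g(1/\kappa_*-1)=\frac12$. Elsewhere $\gamma$ is at most $O(l_M)$ and the measure is exponentially small. Hence $v\to0$: the inequality $K\le4A$ is saturated at large mass. It follows that
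\be
\Lx=e^{-2\eta(c_g)l_M+o(l_M)} .
\ee

In the hard-soft luminosity $\omega$ contains the further factor $T_a$. With no veto on the third jet, the $G$ term is thus of order $e^{-\eta(c_g+c_a)l_M+o(l_M)}$. Its saddle point lies at $\kappa<1$, so that $k/p_T\to0$, as factorization requires. The $J$ term is no larger. Indeed $T_a$ increases with its first argument, so
\be
\sqrt{T_a(k)}\,|J(k^2)|\le\int_{k^2}^\infty\frac{dq^2}{q^4}\sqrt{T_a(q)}\,|F| .
\ee
Applying (\ref{K}) and (\ref{Hardy}) to the function $\sqrt{T_a}|F|$, we get $\int dk^2\,T_aJ^2\le4\int dq^2\,T_aF^2/q^4$, which has the same exponent as the $G$ term.

For the dijet cross section summed over final partons, all the ratios $\hat\sigma^\pm/\hat\sigma_1$ are positive and independent of $M$. Therefore
\be\label{power}
\boxed{\;{\cal R}_a=\Big(\frac{M^2}{\Lambda^2}\Big)^{\delta_a+o(1)},\qquad\delta_a=2\eta(c_g)-\eta(c_g+c_a)\;}
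\ee
With five flavours $c_g=18/23$ and $c_q=8/23$, which give
\be
\delta_g=\frac{36}{23}\ln\frac{82}{59}\simeq0.515,\qquad
\delta_q=\frac{36}{23}\ln\frac{41}{18}-\frac{26}{23}\ln\frac{49}{26}\simeq0.572 .
\ee
The ratio grows slightly faster than $M$. The reason is that the exclusive cross section contains four inverse powers of the loop momentum, and the hard-soft cross section only two. The Sudakov factor drives this momentum upwards. The exponents do not depend on the colour weights, so away from $90^\circ$ they apply also to the pure octet of~\cite{KMRSS}.

The growth survives a tight veto. Suppose that the third jet must be softer than the typical loop momentum of the exclusive amplitude, $k_0^2=Q_*^2=\Lambda^2e^{\kappa_*l_M}$. We keep only the $G$ term, in a unit interval of $l$ below the veto. Since $\Phi_{2c_g}(\kappa_*)=2\eta(c_g)-\kappa_*$, we still have
\be
{\cal R}_g\ge\Big(\frac{M^2}{\Lambda^2}\Big)^{\kappa_*+o(1)},\qquad\kappa_*=\frac{18}{41}.
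\ee

\subsection{An analytic example}

To see the size of the effect at finite $M$, we use the fixed-coupling form (\ref{Gauss}) for all $\zeta$. Put $\Delta=1-2\gamma_0$. The measure is centred at $\zeta_*=\Delta/2\epsilon$, that is at $Q_*^2=M^2e^{-\zeta_*}$, and
\be
K=\sqrt{\frac\pi\epsilon}\;\frac{T_*\,g_*^2}{Q_*^2},\qquad T_*=e^{-\epsilon\zeta_*^2},\qquad g_*=R_g\,x_1g(x_1,Q_*^2).
\ee
We keep the double logarithmic part of the splitting $g\to g+g$. Then $f^+=f^-$ and $f_g=2\epsilon\zeta\,e^{-\epsilon\zeta^2}D_g$, with $D_g$ treated as a constant. For the veto $k_0=Q_*$,
\be
\bar\omega_G=\alpha_sC_AD_gT_*\sqrt{\frac\epsilon\pi}\;\xi,\qquad
\xi=\int_0^\infty dy\,(\Delta+2\epsilon y)\,e^{-\Delta y-2\epsilon y^2}\ge1-\frac{2\epsilon}{\Delta^2}.
\ee
The inequality follows on writing $\Delta+2\epsilon y=(\Delta+4\epsilon y)-2\epsilon y$. We drop the positive $J$ term. The factor $T_*$ cancels in the ratio, and (\ref{law}) gives
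\be\label{ex}
{\cal R}_g\ge r\,H_g(1-\tau)^2,\qquad
r=\frac{16L_G}{\Lx}=\frac{512\,\epsilon^2\xi}{\pi(1+2\epsilon)^2}\;\frac{D_g\,BQ_*^2}{g_*^2},
\ee
where $L_G$ is the $G$ part of the luminosity.

Consider $p_T=30$~GeV and $\theta=45^\circ$, so that $M=85$~GeV. We take the round values $\epsilon=0.06$, $\gamma_0=0.1$, $B=4$~GeV$^{-2}$, $g_*=6$ and $D_g=0.25$. They are illustrative and do not come from a fit. Then $Q_*\simeq3$~GeV and $r\gtrsim0.1$, and (\ref{ex}) gives ${\cal R}_g\gtrsim2\%$. At $90^\circ$ and the same mass it gives ${\cal R}_g\gtrsim1.2\%$ rather than zero. If we restore the pure octet and the factor $(1-\beta)^2$ of~\cite{KMRSS}, the first number falls to about $10^{-3}$ at $\beta=0.7$, the order of magnitude quoted there.

It was suggested in~\cite{KMRSS} that hard-soft fusion might matter for $b\bar b$ production. The exclusive Born cross section~\cite{Pros}, in our normalization and for $m_b\ll p_T$, is $8\pi\alpha_s^2m_b^2/3\hat sp_T^4$. In our example half of the hard-soft luminosity has $|J_z|=2$, so (\ref{qq}) gives
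\be
{\cal R}_{b\bar b}\ge\frac34\,r\,(1-2\tau)\,h_g\,\frac{p_T^2}{m_b^2}
\ee
for the ratio of the two $b\bar b$ rates. For $m_b=4.75$~GeV and $\theta=45^\circ$ this is about $0.4$.

\section{Conclusion}

We have solved the leading-order description of hard-soft Pomeron fusion analytically. The luminosity is tied to the square root of the exclusive luminosity by the exact relation (\ref{law}). The resulting bound holds for any gluon distribution, and it extends to a remnant with any number of spectators.

The smallness found in~\cite{KMRSS} is not a general property of the process. The ratio to CEP grows as $M^{1.03}$ for gluon fusion and as $M^{1.14}$ for quark-gluon fusion. With the colour of the parent included, the cross section (\ref{full}) has no zero at $90^\circ$. It also contains an unsuppressed $|J_z|=2$ component, which is enhanced by $p_T^2/m_b^2$ relative to exclusive $b\bar b$ production.

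These statements have the accuracy of the framework of section 2. We have not computed corrections to the Sudakov prescription, or a possible difference between the two survival factors. The powers are asymptotic and refer to fixed momentum fractions, that is to $s\propto M^2$. A prediction for the LHC requires (\ref{full}) to be integrated with fitted parton distributions, which we have not done. Hard-soft events have $\beta<1$, so matching the dijet mass to the missing mass will reduce their number. However, a fixed window in $\beta$ changes only the coefficient in (\ref{power}), and not the power.

\end{document}
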